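\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\Ch{\overline{\mathbb C}}
\newcommand\B{\mathbb B}
\newcommand\A{\mathcal A}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}

\begin{document}

\begin{center}
{\bf\LARGE Complements of Cantor sets of dimension greater than one embed properly in $\C^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We prove that the complement of a Cantor set in the Riemann sphere admits a proper holomorphic embedding into $\C^2$ whenever the set has Hausdorff dimension greater than one near each of its points. This confirms the Forster--Bell--Narasimhan conjecture for these domains. In earlier examples the Cantor set was produced by the construction; here it is prescribed.

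\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm} Riemann surface, holomorphic embedding, Cantor set, Runge domain, Fatou--Bieberbach domain.

\smallskip
\noindent{\bf Mathematics Subject Classification}\hspace*{0.1cm} 32H02, 32E20, 32M17, 30C85.
}
\end{quote}

\section{Introduction}\label{sec:intro}

A conjecture going back to Forster \cite{Fo} and to Bell and Narasimhan \cite{BN} predicts that every open Riemann surface embeds properly holomorphically into $\C^2$. There is no topological obstruction \cite{AL}. Indeed, Alarc\'on \cite{Al} realized every open orientable surface as a closed complex curve in any pseudoconvex Runge domain of $\C^2$, passing through any closed discrete subset. Those constructions, however, choose the complex structure. When the structure is prescribed, the conjecture is open even for plane domains. This paper treats a large class of plane domains whose boundary components are all points and are uncountable in number. A more precise statement is given in Theorem \ref{th:main}.

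\begin{theorem}\label{th:intro}
Let $E\subset\C$ be a closed totally disconnected set such that every nonempty relatively open subset of $E$ has Hausdorff dimension greater than one. Then $\C\setminus E$ admits a proper holomorphic embedding into $\C^2$.
\end{theorem}

No regularity, self-similarity or uniformity is assumed. The hypothesis is easy to check in the classical examples.

\begin{corollary}\label{co:intro}
Let $E$ be a Cantor set in the Riemann sphere $\Ch$. Then $\Ch\setminus E$ embeds properly holomorphically into $\C^2$ in each of the following cases.
\begin{itemize}
\item[\rm (a)] $E$ is self-similar and $\dim_H E>1$; for instance, $E=C\times C$, where $C$ is the middle-thirds Cantor set.
\item[\rm (b)] $E$ has positive area in every neighborhood of each of its points.
\item[\rm (c)] $E$ is the Julia set of a rational map or the limit set of a Schottky group, and $\dim_H E>1$.
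\end{itemize}
\end{corollary}

Finitely connected plane domains were embedded by Globevnik and Stens\o nes \cite{GS} and Wold \cite{Wo}. Forstneri\v c and Wold \cite{FW2} embedded the domains whose complementary components are round discs and points, provided that all but finitely many of the points are limits of the discs. Kutzschebauch and Poloni \cite{KP} treated complements of countable closed sets with at most two accumulation points.

The first Cantor set with embeddable complement was found by Orevkov \cite{Or}. Di Salvo and Wold \cite{DW} obtained examples of large area, and Alarc\'on and Forstneri\v c \cite{AF} obtained one in every compact Riemann surface. In these three papers the Cantor set is built together with the embedding, so that it can accommodate each step. As far as we know, Theorem \ref{th:intro} is the first result in which it is given in advance. Nor can the domain be adjusted conformally, as it is in \cite{GS,FW1,FW2}. For example, every conformal embedding of $\Ch\setminus(C\times C)$ into $\Ch$ is a M\"obius map \cite{AB}.

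We do not settle the conjecture for all plane domains. Our method needs nonconstant bounded holomorphic functions on the complement of $E$, and there are none when $E$ has zero length. Thus it does not apply below dimension one, and in particular not to $C$ itself.

As in Wold's work \cite{Wo}, we look for a Fatou--Bieberbach domain that contains an embedded copy of $\C\setminus E$ and avoids its boundary. To push the boundary away by automorphisms, the curve must go to infinity inside each hole of the compact piece that is being preserved. The necessary poles have been created by rational shears, along lines that meet the curve only at an exposed boundary point \cite{FW1}, or at points that are then put into the Cantor set \cite{Or}. Neither device is available to us.

Instead, we add a pole to the first component of the map alone. This creates a new sheet, which we lift away from the old ones by the second component. That component is continuous on the sphere but singular on part of $E$, and this is where the dimension is used. Each new sheet costs one double point. We place both of its preimages in $E$, where it does no harm.

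\subsubsection*{Outline of the paper}
Section \ref{sec:prelim} collects facts on polynomial convexity and constructs holomorphic cutoff functions. In Section \ref{sec:statement} we state Theorem \ref{th:main} and deduce the results above. Section \ref{sec:proof} contains its proof.

\section{Preliminaries}\label{sec:prelim}

We write $\pi_1,\pi_2$ for the coordinate projections of $\C^2$, and $\B_r$ for the open ball of radius $r$ about the origin. For $Y\subset\C^2$ we put
\[
 Y^\rho=Y\cap\{|\pi_1|\le\rho\}.
\]
The interior and the boundary of a set $M$ are $\mathring M$ and $bM$. A function \emph{vanishes to order $N$} at $e$ if it is $O(|z-e|^N)$.

Recall that a compact totally disconnected set in $\Ch$ separates no domain, and that its image under a rational map is totally disconnected. If it lies in $\C$, it is covered by the interiors of finitely many pairwise disjoint, arbitrarily small closed Jordan discs with real analytic boundaries.

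\subsection{Polynomial convexity}
We denote by $\wh Y$ the polynomial hull of a compact set $Y\subset\C^2$. If $Y=\wh Y$, then $\C^2\setminus Y$ is connected. We shall use four facts; see \cite{St} for background.

\smallskip
\noindent{\bf (P1)} If $Y$ is polynomially convex and $g$ is holomorphic near $Y$, then $Y\cap\{|g|\le1\}$ is polynomially convex. Suppose that $Y=Y_1\cup Y_2$ with $Y_1,Y_2$ compact and disjoint. Then $Z_1\cup Z_2$ is polynomially convex for all polynomially convex $Z_i\subset Y_i$. Moreover, $Y_2$ has arbitrarily small compact neighborhoods $Y_2'$ with $Y_1\cup Y_2'$ polynomially convex. All this follows from the Oka--Weil theorem.

\smallskip
\noindent{\bf (P2)} Let $A\subset\C$ be compact with connected complement, and let $\pi_i(Y)\subset A$. Then $\wh Y$ is the union of the hulls of the sets $Y\cap\pi_i^{-1}(A')$, where $A'$ runs over the components of $A$. Indeed, $A'$ is a decreasing intersection of open and closed subsets of $A$, and Runge's theorem applies to their characteristic functions.

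Call a compact set $Y$ \emph{thin} if $\pi_1(Y)$ is totally disconnected and $\pi_1|_Y$ has finite fibers. By (P2), thin sets are polynomially convex.

\smallskip
\noindent{\bf (P3)} Let $Y$ be polynomially convex, $L$ a complex line, and $S\subset L$ a compact set containing $Y\cap L$ with $L\setminus S$ connected. Then $Y\cup S$ is polynomially convex. To see this, let $\lambda$ be an affine function defining $L$. Polynomials of the form $\lambda P^k$ show that the hull lies in $Y\cup L$. By Rossi's local maximum principle, the part of the hull outside $Y\cup S$ then lies in $\wh S=S$, so it is empty.

\smallskip
\noindent{\bf (P4)} (Stolzenberg \cite{Sto}; see \cite[Theorem 3.1.1]{St}.) If $Y$ is polynomially convex and $\Gamma$ is a finite union of compact smooth curves, then $\wh{Y\cup\Gamma}\setminus(Y\cup\Gamma)$ is empty or a closed complex curve in $\C^2\setminus(Y\cup\Gamma)$.

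\smallskip
The next lemma is a standard application of the theorem of Forstneri\v c and Rosay \cite[Theorem 2.1]{FR}. That theorem concerns a smooth isotopy $\Phi_t$ of injective holomorphic maps near a compact set $Y\subset\C^2$, with $\Phi_0=\mathrm{Id}$ and every $\Phi_t(Y)$ polynomially convex. It says that $\Phi_1$ is a uniform limit on $Y$ of automorphisms of $\C^2$.

\begin{lemma}\label{lem:move}
Let $W,P_1,\dots,P_k\subset\C^2$ be pairwise disjoint compact sets with polynomially convex union. Assume that each $P_i$ is the image of the closed unit bidisc under an injective holomorphic map $\psi_i$ defined near it. Let $B$ be an open ball disjoint from $W$. Then there are automorphisms of $\C^2$, arbitrarily close to the identity on $W$, that map every $P_i$ into $B$.
\end{lemma}

\begin{proof}
Choose paths in $\C^2\setminus W$ from the points $\psi_i(0)$ into $B$, taking distinct values at each time. Keep a neighborhood of $W$ fixed. Shrink $P_i$ by the maps $\psi_i(t\psi_i^{-1})$ until it is very small, and then translate it along its path. The union stays polynomially convex during the shrinking by (P1). The union of $W$ with a finite set is polynomially convex. Hence, by (P1) and compactness, the same holds during the translation once the pieces are small enough. Now apply the theorem just quoted.
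\end{proof}

\subsection{Cutoff functions}
Let $E$ be a nonempty set as in Theorem \ref{th:intro}; note that it has no isolated points. We call a compact subset of $E$ \emph{small} if it is nowhere dense in $E$. Finite unions of small sets are small.

\begin{lemma}\label{lem:measure}
Let $O\subset\C$ be an open set meeting $E$. There are $s>1$ and a nonzero measure $\mu$, whose support $F\subset E\cap O$ is small, that gives mass at most $r^s$ to every disc of radius $r$. The functions
\[
 z\longmapsto\int\frac{\varphi(\zeta)\,d\mu(\zeta)}{z-\zeta},\qquad\varphi\in L^\infty(\mu),
\]
are continuous on $\Ch$ and holomorphic on $\Ch\setminus F$. They realize any prescribed finite jets at finitely many points of $\C\setminus F$.
\end{lemma}

\begin{proof}
Frostman's lemma \cite[Theorem 8.8]{Ma} gives a nonzero measure with the stated growth on a compact subset of $E\cap O$. Remove open discs centered at a countable dense subset of $E$ and carrying less than half of the mass in total. What remains is $\mu$. Continuity holds because $s>1$ makes the kernels $1/(z-\zeta)$ uniformly $\mu$-integrable. The last claim holds because $F$ is infinite, so that the functions $\zeta\mapsto(z_i-\zeta)^{-k}$ are linearly independent in $L^2(\mu)$.
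\end{proof}

Functions like those in the next lemma are familiar from the theory of peak points (see \cite{Ga}). We need their scales $r_n$ to decay at most exponentially.

\begin{lemma}\label{lem:cutoff}
Let $O\subset\C$ be an open set meeting $E$. There are a small set $F\subset E\cap O$, a point $e\in F$, constants $C>1$ and $\lambda\in(0,1)$, numbers $r_n>0$, and functions $h_n$ $(n\ge1)$ that are continuous on $\Ch$ and holomorphic on $\Ch\setminus F$, such that
\begin{equation}\label{eq:cutoff}
 r_{n+1}\le\frac{r_n}{2},\qquad r_n\ge\frac{\lambda^n}{C},\qquad
 |h_n(z)-1|\le C\frac{|z-e|}{r_n},\qquad |h_n(z)|\le C\frac{r_n}{|z-e|}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\mu$, $s$ and $F$ from Lemma \ref{lem:measure}, and fix $t\in(1,s)$. For a half-open dyadic square $Q$ of side $|Q|$ put
\[
 m(Q)=\mu(Q)/|Q|^t\le|Q|^{s-t}.
\]
If $\mu(Q)>0$, this bound shows that $m$ attains a maximum among the dyadic squares contained in $Q$. Choose a square $Q^*$ where it does.

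Let $Q_1=Q^*$ for some $Q$ of positive mass. Given $Q_n$, let $Q_n'$ be one of its four dyadic children of largest mass, and put $Q_{n+1}=(Q_n')^*$ and $r_n=|Q_n|$. Then $r_{n+1}\le r_n/2$ and $m(Q_{n+1})\ge 2^{t-2}m(Q_n)\ge m(Q_n)/2$. Hence $r_n^{s-t}\ge2^{1-n}m(Q_1)$, which gives the second inequality with $\lambda=2^{-1/(s-t)}$. The closures of the $Q_n$ shrink to a point $e\in F$.

By maximality, the probability measure $\mu_n=\mu|_{Q_n}/\mu(Q_n)$ satisfies $\mu_n(Q)\le(|Q|/r_n)^t$ for all dyadic $Q$. Since $t>1$, it follows that
\[
 \int\frac{d\mu_n(\zeta)}{|z-\zeta|}\le\frac{C'}{r_n}\qquad(z\in\C),
\]
with $C'$ depending only on $t$. Put
\[
 h_n(z)=\int\frac{e-\zeta}{z-\zeta}\,d\mu_n(\zeta),
 \qquad\text{so that}\qquad
 h_n(z)-1=\int\frac{e-z}{z-\zeta}\,d\mu_n(\zeta).
\]
The third inequality follows, and also $|h_n|\le2C'$. This bound gives the fourth inequality when $|z-e|\le3r_n$. When $|z-e|>3r_n$ it is immediate, since then $|z-\zeta|\ge|z-e|/2$ on $Q_n$.
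\end{proof}

\section{The main result and proof of Theorem \ref{th:intro}}\label{sec:statement}

We shall prove the following.

\begin{theorem}\label{th:main}
Let $E$ be as in Theorem \ref{th:intro} and put $D=\C\setminus E$. Given a compact set $M\subset D$ and $\epsilon>0$, there are a Runge domain $\Omega\subset\C^2$, a biholomorphic map $\Theta\colon\Omega\to\C^2$, and a proper holomorphic embedding $f\colon D\to\Omega$ such that
\[
 |\Theta(f(z))-(z,0)|<\epsilon\qquad\text{for all }z\in M.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:intro} and Corollary \ref{co:intro}, granted Theorem \ref{th:main}]
The map $\Theta\circ f$ proves the theorem. For the corollary, a M\"obius map sends a point of $E$ to infinity. So it suffices to check that every nonempty relatively open set $E'\subset E$ has dimension greater than one. This is clear in case (b). In case (a), $E'$ contains a similar copy of $E$; note that $\dim_H(C\times C)=\log4/\log3$. In case (c), countably many images of $E'$ under iterates of the map, or under elements of the group, cover $E$, and these maps do not increase dimension.
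\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We may assume that $E\ne\varnothing$ and $\epsilon<1$. By a \emph{Runge piece} we mean a smoothly bounded compact domain $M\subset D$ such that every component of $\Ch\setminus M$ meets $E\cup\{\infty\}$. Such domains exhaust $D$. We shall obtain $f$ as a limit of maps of the following kind.

\begin{definition}
A map $f=(x,y)\colon\Ch\to\Ch\times\C$ is \emph{admissible} if the following conditions hold for some $m\ge0$.
\begin{itemize}
\item[(A1)] $x(z)=z+\sum_{j=1}^m\alpha_j/(z-a_j)$, with distinct points $a_j\in E$ and $\alpha_j\neq0$.
\item[(A2)] The function $y$ is continuous on $\Ch$ and holomorphic outside a small set $F\subset E$. No critical point of $x$ lies in $F$, and $dy\ne0$ at every critical point of $x$.
\item[(A3)] The map $f$ is injective, except that $f(e_j)=f(p_j)$ for $j=1,\dots,m$. Here $e_1,p_1,\dots,e_m,p_m$ are distinct points of $E$, none is a pole or a critical point of $x$, and $p_j\notin F$. Let $\sigma_j$ be the local biholomorphism with $\sigma_j(e_j)=p_j$ and $x\circ\sigma_j=x$. Then, for some $\kappa>0$ and some integer $N\ge1$,
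\begin{equation}\label{eq:gap}
 |y(z)-y(\sigma_j(z))|\ge\kappa|z-e_j|^N\qquad\text{near }e_j.
\end{equation}
\item[(A4)] The $m\times m$ matrix with entries $(e_j-a_i)^{-1}-(p_j-a_i)^{-1}$ is invertible.
\end{itemize}
\end{definition}

For example, $z\mapsto(z,0)$ is admissible, with $m=0$. The \emph{poles} of $f$ are those of $x$, including $\infty$. An admissible map restricts to an injective holomorphic immersion $D\to\C^2$. Its image is disjoint from the closed set
\[
 X_f=f(E)\cap\C^2.
\]
The function $\pi_2$ is bounded on $X_f$, and every set $X_f^\rho$ is thin.

\begin{definition}
A compact set $K\subset\C^2$ is \emph{free} for an admissible map $f$ if $K\cap X_f=\varnothing$ and $K\cup X_f^\rho$ is polynomially convex for some $\rho$ with $K\subset\{|\pi_1|<\rho\}$.
\end{definition}

The condition then holds for every such $\rho$. For smaller $\rho$ use (P1). For $R>\rho$ apply (P2) to $A=\{|\zeta|\le\rho\}\cup\pi_1(X_f^R)$, whose components are the disc and points. If $K$ is free, then $K$ is polynomially convex and $f^{-1}(K)$ is a compact subset of $D$.

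The proof rests on two lemmas. The first one creates poles, and the second uses them to push $X_f$ away.

\begin{lemma}\label{lem:pole}
Let $f$ be admissible, let $K$ be free for $f$, and let $M$ be a Runge piece with $f^{-1}(K)\subset\mathring M$. Let $U$ be a component of $\Ch\setminus M$ containing no pole of $f$. Then $f$ is a uniform limit on $M$ of admissible maps $\wt f$ such that:
\begin{itemize}
\item[\rm (a)] the poles of $\wt f$ are those of $f$ and one point of $U$;
\item[\rm (b)] $K$ is free for $\wt f$, and $\wt f^{-1}(K)\subset\mathring M$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:push}
Let $f$, $K$ and $M$ be as in the first sentence of Lemma \ref{lem:pole}. Assume that every component of $\Ch\setminus M$ contains a pole of $f$. Let $Q\subset\C^2$ be compact and polynomially convex. Then there are automorphisms $\Phi$ of $\C^2$, arbitrarily close to the identity on $K\cup f(M)$, such that $\Phi^{-1}(Q)$ is free for $f$.
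\end{lemma}

We first derive the theorem from these lemmas, and prove them afterwards.

\subsection{The recursion}
Put $f_0(z)=(z,0)$, $\Theta_0=\mathrm{Id}$, $K_0=\varnothing$ and $\epsilon_0=\epsilon/4$. Let $M_0$ be a Runge piece containing the given compact set. We construct admissible maps $f_n$, automorphisms $\Theta_n$, radii $R_n\ge n$, numbers $\epsilon_n>0$, and Runge pieces $M_n$ that exhaust $D$ and satisfy $M_{n-1}\subset\mathring M_n$. With $K_n=\Theta_n^{-1}(\overline\B_{R_n})$, the following will hold for $n\ge1$.
\begin{itemize}
\item[(1$_n$)] $K_n$ is free for $f_n$.
\item[(2$_n$)] $f_n^{-1}(K_j)\subset\mathring M_j$ for all $j\le n$.
\item[(3$_n$)] $W_n:=K_{n-1}\cup f_n(M_{n-1})\subset\mathring K_n$.
\item[(4$_n$)] $|f_n-f_{n-1}|<\epsilon_{n-1}$ on $M_{n-1}$, and $|\Theta_n-\Theta_{n-1}|<\epsilon_{n-1}$ on $W_n$.
\item[(5$_n$)] $\epsilon_n<\epsilon_{n-1}/2$. Every holomorphic map $g\colon D\to\C^2$ with $|g-f_n|<2\epsilon_n$ on $M_n$ embeds $M_{n-1}$ into $K_n$ and satisfies $|\Theta_n\circ g-\Theta_n\circ f_n|<\epsilon_0$ on $M_{n-1}$.
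\end{itemize}
Conditions (1$_0$) and (2$_0$) are clear. Suppose that stage $n-1$ is complete. Finitely many applications of Lemma \ref{lem:pole} give an admissible map $f_n$ with a pole in every component of $\Ch\setminus M_{n-1}$. The set $K_{n-1}$ is free for $f_n$, and $f_n^{-1}(K_{n-1})\subset\mathring M_{n-1}$. If $f_n$ is close enough to $f_{n-1}$ on $M_{n-1}$, then the first half of (4$_n$) holds, and so does (2$_n$) for $j<n$.

Choose $R_n\ge n$ with $\Theta_{n-1}(W_n)\subset\B_{R_n}$. Apply Lemma \ref{lem:push} to $f_n$, $K_{n-1}$, $M_{n-1}$ and $Q=\Theta_{n-1}^{-1}(\overline\B_{R_n})$, and put $\Theta_n=\Theta_{n-1}\circ\Phi$. Then $K_n=\Phi^{-1}(Q)$, which gives (1$_n$). For $\Phi$ close to the identity on $W_n$ we also get (3$_n$) and the rest of (4$_n$). Take $M_n$ large enough to complete (2$_n$). Finally, the Cauchy estimates provide $\epsilon_n$ as in (5$_n$).

Let $\Omega=\bigcup_nK_n$, a Runge domain. By (4$_n$) and (5$_n$), the maps $\Theta_n$ converge locally uniformly on $\Omega$ to a map $\Theta$ with $|\Theta-\Theta_n|<2\epsilon_n<1$ on $K_n$. By degree theory, $\Theta(K_n)$ contains $\B_{R_n-1}$. So $\Theta$ is onto. Being a nondegenerate limit of injective holomorphic maps, it is biholomorphic.

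Likewise the maps $f_n$ converge on $D$ to a map $f$, which is an injective holomorphic immersion into $\Omega$ by (5$_n$). By (2$_n$) we have $f^{-1}(\mathring K_j)\subset M_j$ for all $j$, so $f\colon D\to\Omega$ is proper. On $M_0$,
\[
 |\Theta\circ f-f_0|\le|\Theta\circ f-\Theta_1\circ f|+|\Theta_1\circ f-\Theta_1\circ f_1|+|\Theta_1\circ f_1-f_1|+|f_1-f_0|<4\epsilon_0=\epsilon .
\]
This proves Theorem \ref{th:main}, granted the two lemmas.

\subsection{Proof of Lemma \ref{lem:pole}}
We use the notation of (A1)--(A4) for $f=(x,y)$.

\medskip
\noindent\emph{Step 1. A path for the new sheet.}
The set $U$ meets $E$, and $F$ is nowhere dense in $E$. Hence there is a closed disc $\Delta\subset U\setminus F$, centered at a point of $E$, with the following properties: $x$ is injective near $\Delta$, the disc contains none of the points $e_j,p_j$, and $E\not\subset\Delta$.

Apply Lemma \ref{lem:cutoff} to $O=\mathring\Delta$. It gives a small set $F_1$, a point $e\in F_1$, and $C,\lambda,r_n,h_n$. Next apply Lemma \ref{lem:measure} to get a small set $F_0$ that avoids $\Delta$, the points $e_j,p_j$, and the critical points of $x$. Let $\A$ be the corresponding space of Cauchy transforms.

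Put
\[
 S=\{w\in\C:(x(e),w)\in K\}\cup\{y(q):x(q)=x(e),\ q\ne e\}.
\]
The first set has connected complement because $K$ is polynomially convex, and the second is finite. So $\C\setminus S$ is connected, and it contains $y(e)$. Choose $c\in\C$ with $|c|$ larger than all values of $|y|$ on $\Ch$ and of $|\pi_2|$ on $K$. Join $y(e)$ to $c$ by a smooth embedded arc $\gamma\subset\C\setminus S$ that ends with a straight segment. The closed set
\[
 Y=X_f\cup(\{x(e)\}\times\gamma)\cup(\C\times\{c\})
\]
is disjoint from $K$.

Fix $\rho>|x(e)|$ with $K\subset\{|\pi_1|<\rho\}$. Start with the polynomially convex set $K\cup X_f^\rho$ and apply (P3) twice, first to the line $\{x(e)\}\times\C$ and then to $\C\times\{c\}$. We find that $K\cup Y^\rho$ is polynomially convex. By (P1) there is a compact neighborhood $Z$ of $Y^\rho$ such that
\begin{equation}\label{eq:Z}
 K\cap Z=\varnothing\quad\text{and}\quad K\cup Z\text{ is polynomially convex}.
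\end{equation}

\medskip
\noindent\emph{Step 2. Moving the second component along the path.}
Parametrize $\gamma\setminus\{c\}$ as
\[
 u\longmapsto c+(y(e)-c)\exp(-\ell(u)),\qquad 0\le u<\infty,
\]
where $\ell(0)=0$ and $|\ell'|=1$. Then $\ell(u)-u$ is constant for large $u$. Fix $\beta\ge\max\{1,2\log(1/\lambda)\}$. For a large integer $k$ define
\[
 u_0=0,\qquad u_n-u_{n-1}=\begin{cases}1/k,& n\le2k^2,\\ \beta,& n>2k^2,\end{cases}
\]
and put
\[
 H_k=\sum_{n\ge1}\big(\ell(u_n)-\ell(u_{n-1})\big)h_{k+n}.
\]
By \eqref{eq:cutoff}, $H_k$ is continuous on $\Ch\setminus\{e\}$ and holomorphic off $F_1$. As $k\to\infty$ it tends to $0$ locally uniformly on $\Ch\setminus\{e\}$.

For $z\ne e$ let $\nu=\nu(z)$ be the number of $n\ge1$ with $r_{k+n}>|z-e|$. Use the third inequality in \eqref{eq:cutoff} for $n\le\nu$ and the fourth for $n>\nu$. This gives
\begin{equation}\label{eq:H}
 |H_k(z)-\ell(u_\nu)|\le2C\sum_{n\ge1}(u_n-u_{n-1})\,2^{-|n-\nu|}.
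\end{equation}
The right side is always at most $6C\beta$, and it is $O(1/k)$ when $\nu\le k^2$. When $\nu>k^2$ we have $u_\nu\ge k$, so both $\exp(-H_k(z))$ and $\exp(-\ell(u_\nu))$ are $O(\exp(-k))$. Therefore
\begin{equation}\label{eq:path}
 \sup_{z\ne e}\big|\exp(-H_k(z))-\exp(-\ell(u_{\nu(z)}))\big|\longrightarrow0\qquad(k\to\infty).
\end{equation}

Now fix $k$ and let $z\to e$. By \eqref{eq:H}, $\operatorname{Re}H_k=\beta\nu+O(1)$. The first two inequalities in \eqref{eq:cutoff} give
\[
 \frac{\log(1/|z-e|)}{\log(1/\lambda)}-O(1)\le\nu\le\frac{\log(1/|z-e|)}{\log2}+O(1).
\]
Hence, for some constant $C_k$,
\begin{equation}\label{eq:flat}
 C_k^{-1}|z-e|^{2\beta}\le|\exp(-H_k(z))|\le C_k|z-e|^2\qquad\text{near }e.
\end{equation}
In particular, $\exp(-H_k(z))/(z-e)$ extends continuously to $\Ch$, with value $0$ at $e$.

As $F_1$ is small, we may choose a point $a=a(k)\in(E\cap\mathring\Delta)\setminus F_1$ with $|a-e|<1/k$, so close to $e$ that the function
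\[
 J_k^0(z)=\frac{z-a}{z-e}\,\exp(-H_k(z))
\]
differs from $\exp(-H_k)$ by less than $1/k$ everywhere. Then $J_k^0\to1$ locally uniformly on $\Ch\setminus\{e\}$.

We correct $J_k^0$ at the old double points. Near $e_j$ and $p_j$ the principal logarithm of $J^0_k$ is holomorphic and tends to $0$. Choose $\delta_k$ in a fixed finite dimensional subspace of $\A$ so that $\log J_k^0-\delta_k$ vanishes to order $N$ at all $e_j$ and $p_j$, and $\delta_k\to0$ uniformly. Put
\[
 J_k=J_k^0\exp(-\delta_k),\qquad y_k=c+(y-c)J_k,\qquad f_k=(x,y_k).
\]
The function $y_k$ is continuous on $\Ch$ and holomorphic off the small set $F\cup F_0\cup F_1$. Since $y-c$ has no zeros, it has the following properties.
\begin{itemize}
\item[(i)] $y_k\to y$ locally uniformly on $\Ch\setminus\{e\}$.
\item[(ii)] If $z_k\to e$, then every limit point of $y_k(z_k)$ lies in $\gamma$. This follows from \eqref{eq:path}.
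\item[(iii)] $y_k$ takes the value $c$ only at $a$ and at $e$. It is holomorphic near $a$, with $y_k'(a)\neq0$. By \eqref{eq:flat}, $|y_k-c|$ is at least a positive constant times $|z-e|^{2\beta}$ near $e$.
\end{itemize}

We claim that $f_k$ is admissible for large $k$, with the same double points as $f$. Only (A3) needs an argument. On fixed neighborhoods of $e_j$ and $p_j$, the Schwarz lemma bounds $|J_k-1|$ by $o(1)$ times the $N$th power of the distance to that point. So $y_k(e_j)=y_k(p_j)$, and \eqref{eq:gap} holds for $y_k$, with constant $\kappa/2$, on a neighborhood of $e_j$ independent of $k$.

Suppose that there are further coincidences $f_k(z_k)=f_k(z_k')$, $z_k\ne z_k'$, for arbitrarily large $k$. Pass to limits $z,z'$; then $x(z)=x(z')$.
\begin{itemize}
\item If $z=e$, then $z'\ne e$ because $x$ is injective near $e$. Thus $y_k(z_k')\to y(z')\in S$, contrary to (ii). The case $z'=e$ is symmetric.
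\item If $z=z'\ne e$, then $z$ is a critical point of $x$. But then $y_k$ is injective on a fixed neighborhood of $z$.
\item Otherwise $f(z)=f(z')$ with $z\ne z'$, so $\{z,z'\}=\{e_j,p_j\}$ for some $j$. Now \eqref{eq:gap} for $y_k$ forces $\{z_k,z_k'\}=\{e_j,p_j\}$.
\end{itemize}
This proves the claim.

By (i) and (ii), for large $k$ we also have
\begin{equation}\label{eq:step2}
 X_{f_k}^\rho\subset\mathring Z,\qquad f_k^{-1}(K)\subset\mathring M,
\end{equation}
and $f_k$ is as close to $f$ on $M$ as we wish. Fix such a $k$. From now on we write $f=(x,y)$ for $f_k$, and $F$ for $F\cup F_0\cup F_1$. Thus $a\notin F$. We also increase $N$ so that $N\ge2\beta$.

\medskip
\noindent\emph{Step 3. The new pole.}
For $p\in\C$ near $a$ we seek a function
\[
 x_p(z)=z+\sum_{j=1}^m\frac{\alpha_j(p)}{z-a_j}+\frac{(p-a)\,\eta(p)}{z-a}
\]
such that
\begin{equation}\label{eq:system}
 x_p(e_j)=x_p(p_j)\quad(j=1,\dots,m),\qquad x_p(e)=x_p(p).
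\end{equation}
This is a linear system for $\alpha_1(p),\dots,\alpha_m(p),\eta(p)$. Its coefficients extend holomorphically to $p=a$, since the last term of $x_p(p)$ equals $\eta(p)$. At $p=a$ the system is block triangular and invertible by (A4), with solution
\[
 \alpha_j(a)=\alpha_j,\qquad\eta(a)=x(e)-x(a)\neq0 .
\]
So \eqref{eq:system} has a unique solution, holomorphic in $p$ near $a$.

From now on $p\to a$ through points of $E\setminus(F\cup\{a\})$. Then $x_p\to x$ locally uniformly on $\Ch\setminus\{a\}$ in the spherical metric. Put $a_{m+1}=a$, $e_{m+1}=e$ and $p_{m+1}=p$. Conditions (A1) and (A4) hold for $x_p$ with $m+1$ in place of $m$.

For $j\le m$ let $\sigma_{j,p}$ be the local map with $\sigma_{j,p}(e_j)=p_j$ and $x_p\circ\sigma_{j,p}=x_p$. It is defined on a fixed neighborhood of $e_j$, where it converges to $\sigma_{j,a}:=\sigma_j$.

For $j=m+1$ consider the equation $x_p(a+(p-a)v)=x_p(z)$. At $p=a$ it becomes
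\[
 x(a)+\eta(a)/v=x(z).
\]
The implicit function theorem gives a unique solution $v$ near $1$ for $z$ in a fixed neighborhood of $e$. We put $\sigma_{m+1,p}(z)=a+(p-a)v$. This map sends $e$ to $p$ and converges to the constant map $\sigma_{m+1,a}:\equiv a$. Since $e$ is not a critical point of $x_p$, neither is $p$.

By \eqref{eq:gap} and (iii), after decreasing $\kappa$ we have
\begin{equation}\label{eq:gap2}
 |y-y\circ\sigma_{j,a}|\ge\kappa|z-e_j|^N\quad\text{near }e_j,\qquad j=1,\dots,m+1 .
\end{equation}
For $\delta\in\A$ we can write
\[
 (y+\delta)-(y+\delta)\circ\sigma_{j,p}=(y-y\circ\sigma_{j,a})+d_j,
\]
where
\[
 d_j=\delta-\delta\circ\sigma_{j,p}+y\circ\sigma_{j,a}-y\circ\sigma_{j,p}.
\]
Although $y$ is singular at $e_j$, the function $d_j$ is holomorphic there. Indeed, $\delta$ is holomorphic near $e_j$, and both $y$ and $\delta$ are holomorphic near $p_1,\dots,p_m$ and $a$.

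We require every $d_j$ to vanish to order $N$ at $e_j$. This is a finite linear system for $\delta$, whose inhomogeneous term tends to $0$ as $p\to a$. At $p=a$ its linear part is surjective: by Lemma \ref{lem:measure} we may prescribe the jets of $\delta$ at $e_1,\dots,e_{m+1}$, with zero jets at $p_1,\dots,p_m,a$. Restricting to a finite dimensional subspace on which this linear part is bijective, we obtain solutions $\delta_p\to0$. Put
\[
 \wt f_p=(x_p,\,y+\delta_p).
\]
By the Schwarz lemma, $|d_j|\le o(1)|z-e_j|^N$ on a fixed neighborhood of $e_j$. Hence $\wt f_p(e_j)=\wt f_p(p_j)$ for all $j\le m+1$. Moreover, \eqref{eq:gap2} yields \eqref{eq:gap} for $\wt f_p$, with constant $\kappa/2$, on neighborhoods independent of $p$.

The critical points of $x_p$ accumulate only at $a$ and at the critical points of $x$. Near these points $y$ is holomorphic with $dy\ne0$, so (A2) holds for $p$ near $a$.

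To finish (A3), suppose that there are further coincidences $\wt f_p(z_p)=\wt f_p(z_p')$, $z_p\neq z_p'$, along a sequence $p\to a$. Pass to limits $z,z'$; then $y(z)=y(z')$.
\begin{itemize}
\item If $z,z'\neq a$, then $f(z)=f(z')$. When $z=z'$, either $x_p$ or $y+\delta_p$ is injective on a fixed neighborhood of $z$, a contradiction. When $z\neq z'$, the pair is an old double point, and \eqref{eq:gap} for $\wt f_p$ shows that $\{z_p,z_p'\}$ is that same pair.
\item The case $z=z'=a$ is impossible, since $y+\delta_p$ is injective on a fixed neighborhood of $a$.
\item If $z'=a\neq z$, then $y(z)=c$, so $z=e$ by (iii). Since $x_p(z_p')=x_p(z_p)\to x(e)$, we get $(z_p'-a)/(p-a)\to1$. Hence $z_p'=\sigma_{m+1,p}(z_p)$, and \eqref{eq:gap} for $\wt f_p$ forces $(z_p,z_p')=(e,p)$.
\end{itemize}
Thus $\wt f_p$ is admissible for $p$ near $a$. It satisfies (a), and it converges to $f$ uniformly on $M$.

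It remains to prove (b). Away from $a$ we have $\wt f_p\to f$. If $z_p\to a$, then the second component of $\wt f_p(z_p)$ tends to $c$. The line $\C\times\{c\}$ misses $K$, and its part with $|\pi_1|\le\rho$ lies in $\mathring Z$. Hence \eqref{eq:step2} gives, for $p$ near $a$,
\[
 X_{\wt f_p}^\rho\subset Z\qquad\text{and}\qquad\wt f_p^{-1}(K)\subset\mathring M .
\]
The set $X^\rho_{\wt f_p}$ is thin, and so it is polynomially convex. By \eqref{eq:Z} and (P1), $K$ is free for $\wt f_p$. \qed

\subsection{Proof of Lemma \ref{lem:push}}
Write $X=X_f$ and $W=K\cup f(M)$. These sets are disjoint. Fix $R$ with $W\subset\{|\pi_1|<R\}$.

\medskip
\noindent\emph{Step 1. The set $W\cup X^R$ is polynomially convex.}
The set $Y=K\cup X^R$ is polynomially convex and disjoint from $\Gamma=f(bM)$. By the maximum principle, the hull of $W\cup X^R$ equals $Z=\wh{Y\cup\Gamma}$. By (P4), $\Sigma=Z\setminus(Y\cup\Gamma)$ is empty or a closed complex curve in $\C^2\setminus(Y\cup\Gamma)$. Let $\Sigma_0$ be the union of its irreducible components that are not contained in $f(M)$. We must show that $\Sigma_0=\varnothing$.

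Let $U$ be a component of $\Ch\setminus M$. The curve $f(U\cap D)$ is connected and disjoint from $Y\cup\Gamma$. It is unbounded because $U$ contains a pole. By the identity principle, the bounded curve $\Sigma$ contains no open piece of it. On the other hand, $f(\mathring M)\setminus Y$ is a closed curve in $\C^2\setminus(Y\cup\Gamma)$. Therefore $\Sigma_0$ contains no open piece of $f(D)$.

Take a smoothly bounded compact domain $M'\subset D$ with $M\subset\mathring M'$. The hull $Z'$ of $Y\cup f(bM')$ contains $Z$ and $f(M')$. By (P4), it is a complex curve near each point $w\in\Gamma$. One of its local branches at $w$ is the piece of $f(D)$ that contains $\Gamma$ near $w$, and the other branches meet this one only at $w$. So, near $w$, the set $\Sigma_0$ is a union of some of the other branches with $w$ removed.

It follows that $\overline\Sigma_0\setminus Y$ is a bounded closed complex curve in $\C^2\setminus Y$, if it is not empty. By the maximum principle it lies in $\wh Y=Y$. Hence it is empty.

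\medskip
\noindent\emph{Step 2. Moving the bounded part of $X$.}
By (P1), $X^R$ has a compact neighborhood $X'$, disjoint from $W$, with $W\cup X'$ polynomially convex. Let $T=\pi_1(X^R)$.

For each $t\in T$, surround the finitely many points of $X^R$ over $t$ by small, pairwise disjoint closed round discs in the second coordinate. Choose these discs and a neighborhood $O_t$ of $t$ so that their products with $O_t$ lie in $X'$ and contain $X^R\cap\pi_1^{-1}(O_t)$. Cover $T$ by finitely many pairwise disjoint closed Jordan discs with real analytic boundaries, each contained in some $O_t$.

Taking products, we cover $X^R$ by pairwise disjoint sets $P_1,\dots,P_k\subset X'$, each of which is a biholomorphic image of the closed bidisc. Their union is polynomially convex by (P2), applied to each coordinate in turn. By (P1), so is $W\cup P_1\cup\dots\cup P_k$.

Choose a small open ball $B$, with $\overline B$ disjoint from $W\cup Q$, such that $Q\cup\overline B$ is polynomially convex. Lemma \ref{lem:move} gives an automorphism $\Phi_1$, as close as we wish to the identity on $W$, with $\Phi_1(X^R)\subset B$. Put
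\[
 Q_1=\Phi_1^{-1}(Q),\qquad B_1=\Phi_1^{-1}(B).
\]
Then $Q_1$ and $\overline B_1$ are disjoint, their union is polynomially convex, and $X^R\subset B_1$.

\medskip
\noindent\emph{Step 3. Moving the rest of $X$.}
Choose $R'>R$ with $Q_1\subset\{|\pi_1|<R'\}$. The compact set
\[
 A=\{|\zeta|\le R\}\cup\pi_1(X^{R'})
\]
has connected complement, and the disc is one of its components. Hence there is an open and closed subset $A_0$ of $A$ that contains the disc and satisfies
\[
 X_0:=X^{R'}\cap\pi_1^{-1}(A_0)\subset B_1 .
\]
Put $X_1=X^{R'}\setminus X_0$.

Let $L$ be a large positive number. By Runge's theorem there is a polynomial $\varphi$ that is close to $0$ on $A_0$ and close to $L$ on $A\setminus A_0$. Consider the shear
\[
 \tau(w_1,w_2)=(w_1,\,w_2+\varphi(w_1)).
\]
If the approximation is good enough, then $\Phi=\Phi_1\circ\tau$ is close to the identity on $W$, and $\tau(X_0)\subset B_1$. If $L$ is large, then $\pi_2$ maps $Q_1\cup\overline B_1$ and $\tau(X_1)$ into disjoint closed discs.

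The sets $\tau(X_0)$ and $\tau(X_1)$ are thin. By (P1) and (P2), $Q_1\cup\tau(X^{R'})$ is polynomially convex, and the two sets in this union are disjoint. Since $\tau$ preserves $\pi_1$, the set $\Phi^{-1}(Q)=\tau^{-1}(Q_1)$ lies in $\{|\pi_1|<R'\}$ and is free for $f$. \qed

\medskip
Both lemmas are now proved, and with them Theorem \ref{th:main}.

\end{document}
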